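# Jet Multiplicity Distributions at High Resolution: the Master Equation beyond the MLLA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the generating function for the number of jets in $e^+e^-$ annihilation in the limit $y_{cut}\to0$, with the three highest powers of $\ln y_{cut}$ at every order in $\alpha_s$ and with full colour dependence. The result holds for the Durham, Cambridge and Lund definitions. It gives: 1. all $n$-jet rates, of which those with $n\ge3$ were known with two powers only; 2. all multiplicity moments, including the Durham mean in closed form; 3. the normalization factor which relates different jet definitions at large multiplicity. The Durham case depends on a recombination effect that involves the whole parton cascade. We sum this effect analytically as a random descent through the branching tree.

## 1 Introduction

The number of jets in an event grows as the resolution scale $Q_c=Q\sqrt{y_{cut}}$ is lowered at fixed energy $Q$. Each order $\alpha_s^p$ then contains up to $2p$ powers of $L=\ln(Q/Q_c)$. The terms $\alpha_s^pL^{2p}$ form the double logarithmic approximation (DLA). The terms $\alpha_s^pL^{2p-1}$ are included in the modified leading logarithmic approximation (MLLA). The terms $\alpha_s^pL^{2p-2}$ are called next-to-next-to-double logarithmic (NNDL).

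The limit $y_{cut}\to0$ is the first of the soft limits studied by Ochs [1]. He described the Durham jet multiplicity by the master equation of the angular ordered cascade [2–5], and continued it to hadrons, by parton hadron duality [6], with normalization $K=1$. That equation is complete only to MLLA accuracy. Work beyond this accuracy has taken three directions.

*1. Jet rates.* The two-jet rate exponentiates and is known to much higher accuracy [7,8]. The resolution of one further jet in a system of well separated hard jets has also been resummed [9]. For the rates $R_n$ with $n\ge3$ at small $y_{cut}$, only part of the NNDL terms has been included [10].

*2. Mean jet multiplicity.* Medves, Soto-Ontoso and Soyez obtained the mean Lund and Cambridge multiplicities at NNDL accuracy [11,12], and recent parton showers reproduce the Lund result numerically [13]. This is the work closest to ours. It leaves the distribution and its higher moments open. It also leaves the Durham mean open, because this depends on the full cascade, and it expects semi-numerical ingredients to be needed there (Sect. 2 and Appendix A.1 of [11]).

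*3. Asymptotic expansions.* Higher corrections are known for normalized hadron multiplicity moments [14] and, now to fourth subleading order, for the growth rate of the mean [15]. The threshold region drops out of these quantities, so they determine neither jet rates nor absolute jet multiplicities.

Here we complete the master equation itself at NNDL accuracy. We ask:

- Does angular ordering still describe soft gluon interference in the whole distribution, at finite $N_c$?
- Can the dependence on the jet algorithm be obtained analytically, including the Durham case?
- Does this dependence reduce to one factor $K$ at large multiplicity, and what is its value?

## 2 Theoretical approach

### 2.1 Jets

For two particles at angle $\Theta_{ij}$ put $\theta_{ij}=2\sin(\Theta_{ij}/2)$ and $k_T=\min(E_i,E_j)\,\theta_{ij}$.

The Durham algorithm [3] merges the pair with smallest $k_T$ as long as $k_T<Q_c$. The Cambridge algorithm [16] takes the pair with smallest angle, merges it if $k_T<Q_c$, and otherwise removes the softer member as a jet. The Lund multiplicity [11] counts the branchings of the angular clustering tree with $\min(E_i,E_j)\sin\Theta_{ij}>Q_c$, plus one per hemisphere. Merging adds four-momenta, and quarks are massless.

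We calculate $Z(u)=\sum_nu^nR_n$. Our notation is

$$
a(\ell)=\frac{\alpha_s^{\overline{MS}}(Q_ce^\ell)}{2\pi},\qquad \gamma_0^2=4C_Aa,\qquad \nu=\gamma_0\ell,\qquad b=\tfrac{11}3C_A-\tfrac23n_f .
\tag{1}
$$

Further, $C_q=C_F$, $C_g=C_A$, $r_i=C_i/C_A$ and $r=r_q$. A prime denotes $d/d\ell$ and a dot $d/d\nu$. In formulae for the whole event $\nu=\gamma_0L$. The scale of $a$ is immaterial in terms which are already NNDL.

### 2.2 Partons

Let $Z_i(\ell)$ be the generating function for the jet of a parton $i=q,g$ with energy $E$ and opening angle $\theta$, where $\ell=\ln(E\theta/Q_c)$. With $\bar z=1-z$, $\ell_z=\ell+\ln\min(z,\bar z)$ and the step function $\vartheta$, we write

$$
Z_i'=\sum_{i\to jl}\int_0^1dz\;2a(\ell_z)\,\vartheta(\ell_z)\,P_{i\to jl}(z)\big[Z_j(\ell+\ln z)Z_l(\ell+\ln\bar z)-Z_i(\ell)\big]+S_iZ_i ,
\tag{2}
$$

with $Z_i(0)=u$ and

$$
P_{q\to gq}=C_F\frac{1+\bar z^2}{z},\qquad
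P_{g\to gg}=C_A\Big(\frac z{\bar z}+\frac{\bar z}z+z\bar z\Big),\qquad
P_{g\to q\bar q}=\frac{n_f}2(z^2+\bar z^2).
$$

For $S_i=0$ this is the master equation of [1,5]. Its DLA solution [2] is $Z_g=\zeta(\nu)$ and $Z_q=u(\zeta/u)^r$, where

$$
\frac{d^2\ln\zeta}{d\nu^2}=\zeta-1,\qquad \zeta(0)=u,\qquad\dot\zeta(0)=0 .
\tag{3}
$$

**Main result.** At every order $\alpha_s^p$, the terms $L^{2p}$, $L^{2p-1}$ and $L^{2p-2}$ of all jet rates are generated by

$$
Z(u)=Z_q(L)^2\Big\{1+aC_F\big[c_H\,(Z_g(L)-1)+c_W\,(u-1)\big]\Big\},
\tag{4}
$$

where the $Z_i$ solve (2) with

$$
S_i=a\gamma_0r_i\,\sigma_i(\nu),\qquad
\sigma_i=\int_0^\nu U_i(t)\,dt+\kappa\,C_A\,(u-1)\,h_i(\nu),
\tag{5}
$$

$$
U_i=K_c(Z_g-1)+D_{gg}(Z_g^2-Z_g)+D_{q\bar q}(Z_q^2-Z_g)+d_i\,(u-1)Z_g ,
\tag{6}
$$

$$
h_i(\nu)=\int_0^\nu\xi\,dt-(1-r_i)\,\xi(\nu)^{r_i}\int_0^\nu\xi^{1-r_i}dt,\qquad
\xi(\nu)=\sqrt{\frac u{\zeta(\nu)}}\;e^{-\nu^2/4}.
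\tag{7}
$$

The DLA functions suffice in (6). The constants common to the three algorithms are

$$
K_c=\Big(\frac{67}{18}-\frac{\pi^2}6\Big)C_A-\frac59n_f,\quad
D_{gg}=\Big(\frac{\pi^2}6-\frac{67}{18}\Big)C_A,\quad
D_{q\bar q}=\frac{13}{18}n_f,\quad
c_H=\frac{\pi^2}3-\frac72 .
\tag{8}
$$

The others are given in Table 1.

**Table 1.** Constants which depend on the algorithm.

| | $d_i$ | $\kappa$ | $c_W$ |
|---|---|---|---|
| Durham | $-\pi^2C_i/6$ | $\pi^2/8$ | $\pi^2/6$ |
| Cambridge | $\pi^2(2C_A-5C_i)/54$ | $0$ | $\pi^2/6$ |
| Lund | $\pi^2(2C_A-5C_i)/54$ | $0$ | $0$ |

The derivation is perturbative and takes the standard soft and collinear factorization of QCD amplitudes [2,17] as given. Sections 2.3–4 determine the dependence on $u$ and $L$ to all orders. The four numbers (8) are fixed from published results of order $\alpha_s$ and $\alpha_s^2$.

These four numbers and the last two rows of Table 1 already occur in the mean multiplicity of [11,12]. The new elements are the nonlinear equation, its completeness at finite $N_c$, the function (7) and the Durham value of $d_i$.

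### 2.3 Counting of Logarithms

We extend the analysis of regions in [11] from the mean to the generating function. Put $\epsilon=\sqrt a$ and count $L\sim1/\epsilon$, so that NNDL terms are of order $\epsilon^2$.

A *cluster* is a set of successive branchings, real or virtual, at comparable angles. The *root cluster* contains those at angles of order one. Clusters at strongly ordered angles factorize, and each outgoing parton carries a weight $Z_j$. Spin correlations between clusters vanish on azimuthal averaging. The only effect that depends on such azimuths (Sect. 4.2) is itself of order $\epsilon^2$ and involves soft emissions only.

A cluster of type $(p,s)$ is of order $a^p$ and has $s\le p$ strongly ordered soft energies. Each of these energies gives one logarithm, and the overall angle gives another. The cluster is therefore of order $\epsilon^{2p-s-1}$, or $\epsilon^{2p-s}$ for the root. A shift of order one in the argument of a weight $Z_j$ costs a further factor $\epsilon$. The same shift in the argument of $a$ costs $\epsilon^2$.

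A branching is *marginal* if $k_T\sim Q_c$. This condition removes one logarithm and costs a factor $\epsilon$. Mergers far below the cut only rebuild a parent parton or add a negligible momentum. No merger can bring a distance $k_T\gg Q_c$ down to the cut. Hence all three algorithms count one extra jet for each branching far above the cut and none for each branching far below it. They can differ only on marginal branchings.

Table 2 lists all possibilities through order $\epsilon^2$. Products of separate entries are generated by iterating (2). The exception is a pair of marginal gluons, which the algorithm can couple even at very different angles.

**Table 2.** Configurations through NNDL accuracy.

| Configuration | Order | Treated in |
|---|---|---|
| energy ordered gluons $(1,1)$, $(2,2)$, $(3,3)$ | $1,\ \epsilon,\ \epsilon^2$ | Sect. 3.1 |
| hard collinear splitting $(1,0)$ | $\epsilon$ | exact in (2) |
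| hard splitting with a soft gluon $(2,1)$ | $\epsilon^2$ | Sect. 3.1 |
| soft pair of comparable energies $(2,1)$ | $\epsilon^2$ | Sect. 3.2 |
| root $(1,1)$, $(2,2)$, $(1,0)$ | $\epsilon,\ \epsilon^2,\ \epsilon^2$ | Sects. 3.1, 3.3 |
| marginal root $(1,1)$ | $\epsilon^2$ | Sect. 3.3 |
| marginal $(1,1)$, $(1,0)$ | $\epsilon,\ \epsilon^2$ | exact in (2) |
| marginal $(2,2)$ | $\epsilon^2$ | Sect. 4.1 |
| two marginal $(1,1)$ | $\epsilon^2$ | Sect. 4.2 |

## 3 Resolved Radiation, the Limit $k_T\gg Q_c$

### 3.1 Energy Ordered Gluons

Up to three gluons at comparable angles contribute at our accuracy. They could produce terms such as $aZ_g'^2/Z_g$ in the equation for $(\ln Z_g)''$. Such a term affects neither the mean nor the two-jet rate, so it cannot be fixed from these known results. We show that no term of this kind arises.

Let $\mathcal G_m(\omega)$ be the generating function, a colour matrix, for gluons softer than $\omega$ emitted by $m$ eikonal lines with $\sum T_i=0$. For strongly ordered energies [18],

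$$
\frac{\partial\mathcal G_m}{\partial\ln\omega}=-\sum_{i\ne j}\int\frac{d\Omega_k}{2\pi}\,2a\,w_{ij}\Big[u_k\,T_i^\alpha\mathcal G_{m+1}^{\alpha\beta}T_j^\beta-\tfrac12\{T_i\cdot T_j,\mathcal G_m\}\Big],\qquad
w_{ij}=\frac{\theta_{ij}^2}{\theta_{ik}^2\theta_{jk}^2}.
\tag{9}
$$

Here $u_k=u$ if gluon $k$ is resolved and $u_k=1$ otherwise. For now we call it resolved if $k_{ij}=\omega\theta_{ik}\theta_{jk}/\theta_{ij}$ exceeds $Q_c$. The corrections to this rule are found in Sects. 3.3 and 4.

We claim that

$$
\mathcal G_m=\exp\Big(-\sum_{i\ne j}T_i\cdot T_j\,\Phi_{ij}\Big),\qquad
\Phi_{ij}=\int^\omega\frac{d\omega'}{\omega'}\int\frac{d\Omega_k}{2\pi}\,w_{ij}\,f\Big(\ln\frac{k_{ij}}{Q_c}\Big),
\tag{10}
$$

with relative error $O(\epsilon^2)$ for any $m$, and $O(\epsilon^3)$ for $m\le3$. Here $f=2a\,(Z_g-1)\,\vartheta(\ell)$ and $Z_g=ue^{C_A\Phi}$. The function $\Phi(\ell)$ is $\Phi_{ij}$ at small angle, with $\ell=\ln(\omega\theta_{ij}/Q_c)$. Since (9) has a unique iterative solution, it suffices to insert (10).

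*Ordered angles.* A narrow group of lines seen from a large angle acts as one line. For $k$ collinear to $i$, coherence gives $u\mathcal G_{m+1}\to\rho\,\mathcal G_m$ with $\rho$ independent of the other lines. We may therefore compute $\rho$ from $m=2$, where (10) gives

$$
u\,\mathcal G_3/\mathcal G_2=u\,e^{C_A(\Phi_{ik}+\Phi_{jk}-\Phi_{ij})}\to Z_g\big(\ln(\omega\theta_{ik}/Q_c)\big).
$$

So the two sides of (9) agree in these regions.

*Comparable angles.* This region has weight $aL\sim\epsilon$. An error $\epsilon^p$ in its integrand causes an error $\epsilon^{p+1}$ in $\mathcal G_m$. Expand about the common angle $\theta$:

$$
\mathcal G_m=g_m\big[1+\Phi'\,\Gamma_m+O(\epsilon^2)\big],\qquad
\Gamma_m=-\sum_{i\ne j}T_i\cdot T_j\,\lambda_{ij},\qquad\lambda_{ij}=\ln\frac{\theta_{ij}}\theta .
$$

The $g_m$ are numbers with $ug_{m+1}=Z_gg_m$. A distant line contributes only to $g_m$, and we set its $\lambda_{ij}$ to zero. At zeroth order the bracket in (9) is $T_i\cdot T_j(Z_g-1)g_m$, as (10) requires. This proves the claim with error $O(\epsilon^2)$.

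For the next order we need the following identity, valid after symmetrization in $i$ and $j$:

$$
T_i^\alpha\Gamma_{m+1}^{\alpha\beta}T_j^\beta-\tfrac12\{T_i\cdot T_j,\Gamma_m\}=C_A\,T_i\cdot T_j\,(\lambda_{ik}+\lambda_{jk}-\lambda_{ij}).
\tag{11}
$$

The same algebra occurs in the one-loop soft current [17]. To verify it, write

$$
\Gamma_{m+1}^{\alpha\beta}=\Gamma_m\delta^{\alpha\beta}-2i\sum_l\lambda_{lk}f^{\alpha\mu\beta}T_l^\mu .
$$

The first term and the anticommutator give $-\frac12[T_i^\alpha,[T_j^\alpha,\Gamma_m]]=-C_A\lambda_{ij}T_i\cdot T_j$. In the second term, $l=i$ and $l=j$ give $C_A\lambda_{ik}T_i\cdot T_j$ and $C_A\lambda_{jk}T_i\cdot T_j$. Every other $l$ gives a term antisymmetric in $i,j$, which drops out.

The combination of $\lambda$'s in (11) equals $\ln(k_{ij}/\omega\theta)$. The bracket in (9) thus becomes

$$
\tfrac12\{T_i\cdot T_j,\mathcal G_m\}\Big[Z_g-1+Z_g'\ln\frac{k_{ij}}{\omega\theta}\Big]+O(\epsilon^2).
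$$

The last factor is the expansion of $Z_g-1$ at the scale $k_{ij}$. For $m\le3$ all $T_i\cdot T_j$ are numbers, so this is the derivative of (10). The claim follows.

It remains to compute $\Phi$. At small angles, place the two lines at $0$ and $1$ in the complex plane. For $f=e^{2\gamma\ell}$ the angular integral is $f$ times

$$
\int\frac{d^2x}{2\pi}\,\big(|x||1-x|\big)^{2\gamma-2}
=\frac1\gamma\,\frac{\Gamma(1+\gamma)^2\,\Gamma(1-2\gamma)}{\Gamma(1-\gamma)^2\,\Gamma(1+2\gamma)}
=\frac1\gamma+O(\gamma^2).
\tag{12}
$$

There are no terms of order $\gamma^0$ or $\gamma^1$. For $\ell\gg1$, Laplace inversion therefore gives

$$
C_i\Phi(\ell)=4C_i\int_0^\ell d\ell'\,(\ell-\ell')\,a(\ell')\,[Z_g(\ell')-1]+O(\epsilon^3).
\tag{13}
$$

This is the soft part of (2) for $\ln(Z_i/u)$, with $S_i=0$. At large $N_c$ the same equation describes the dipole cascade [19]. The argument above shows that it holds through NNDL accuracy for any $N_c$.

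Now consider any splitting $i\to jl$, hard or soft, with a softer gluon at a comparable angle. By (10) the splitting multiplies $\mathcal G$ by $\exp[(C_j+C_l-C_i)\Phi_{jl}]$. This is the factor $Z_jZ_l/Z_i$ which angular ordering assigns to the softer gluons. Only the zeroth order argument is needed here, and it holds for any slowly varying weight $Z_g$. So this $(2,1)$ cluster adds nothing to (2). Neither does the $(2,2)$ cluster when its outgoing weights include MLLA corrections.

### 3.2 Soft Pairs

Take two soft partons, real or virtual, with comparable energies and angles. The $C_i^2$ part of their emission probability is independent emission, which (2) contains. The rest is proportional to $C_iC_A$ or $C_in_f$ [17].

Its limit of ordered energies was treated above, and its collinear limit is contained in the kernel of (2). Its ultraviolet logarithm is absorbed by $a(\ell_z)$. After these are subtracted, the integral over the relative variables converges. Eikonal scaling makes the result uniform in the logarithms of the overall energy and angle.

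The cluster is already of order $\epsilon^2$, so all its weights may be taken at one argument. The final states $gg$, $q\bar q$, $g$ and no parton have weights $Z_g^2$, $Z_q^2$, $Z_g$ and $1$. By unitarity their four coefficients sum to zero. The contribution to $S_i$ is therefore $4C_ia^2\int_0^\ell d\ell'$ of the first three terms of (6), with $D_{gg}\propto C_A$ and $D_{q\bar q}\propto n_f$.

The three constants depend neither on $u$ nor on the algorithm. We fix them in Sect. 5.1.

### 3.3 Large Angles

For the primary $q\bar q$ pair, $k_{ij}$ in (10) is the transverse momentum $p_T=\omega\sin\Theta$. The emission density is $4aC_F\,d\eta\,d\ln p_T$, with rapidity $\eta$. For $p_T\ll Q$ the condition $\omega<Q/2$ allows the rapidity length $2\ln(Q/p_T)$. This reproduces $Z_q(L)^2$. Deviations can arise only at the two ends of the $p_T$ range.

At $p_T\sim Q$ a real gluon has weight $Z_g(L)$ and a virtual one has weight $1$. This gives the $c_H$ term in (4).

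At $p_T\sim Q_c$ the Lund variable equals $p_T$, so $c_W=0$. The Durham and Cambridge variable is $p_T(1+e^{-2|\eta|})^{1/2}$, which gives

$$
c_W=4\int_0^\infty d\eta\,\ln(1+e^{-2\eta})=\frac{\pi^2}6 .
\tag{14}
$$

## 4 Marginal Radiation, the Limit $k_T\to Q_c$

### 4.1 One Gluon near Two Jets

Let parton $i$ and a resolved soft gluon lie at $0$ and $1$ in the complex plane, in units of their angle $\theta$. By (9), a much softer gluon at $x$ has the density

$$
4a\,\frac{d\omega}\omega\,\frac{d^2x}{2\pi}\left[\frac{C_i}{|x|^2}+C_A\frac{{\rm Re}\,x}{|x|^2|1-x|^2}\right].
$$

The average of ${\rm Re}\,x/|x|^2$ over a circle around $1$ is $\vartheta(1-|1-x|)$. Equation (2) therefore amounts to the cut $\omega\theta|x|>Q_c$ on the first term and $\omega\theta|1-x|>Q_c$ on the second.

The algorithm instead applies a single cut $\omega\theta D(x)>Q_c$. After integration over $\omega$, each resolved soft emission acquires the factor $1+a(u-1)d_i$, where

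$$
d_i=4(C_iI_1+C_AI_2),\quad
I_1=\int\frac{d^2x}{2\pi|x|^2}\ln\frac{D}{|x|},\quad
I_2=\int\frac{d^2x\;{\rm Re}\,x}{2\pi|x|^2|1-x|^2}\ln\frac{D}{|1-x|}.
\tag{15}
$$

The resolved gluon has weight $Z_g$. This gives the last term of (6).

For the Durham algorithm $D=\min(|x|,|1-x|)$. In $I_1$ put $t=1-1/x$, so that the domain becomes $|t|<1$:

$$
I_1=\int_{|t|<1}\frac{d^2t}{2\pi}\,\frac{\ln|t|}{|1-t|^2}=\int_0^1\frac{\rho\ln\rho}{1-\rho^2}\,d\rho=-\frac{\pi^2}{24}.
$$

In $I_2$ put $t=x/(x-1)$. The integrand on the unit disc is then $|t|^{-2}\ln|t|\;{\rm Re}[t/(t-1)]$. Its azimuthal average vanishes, so $I_2=0$.

For the Cambridge and Lund definitions, $D$ changes from $|1-x|$ to $|x|$ in the region $|x|>|1-x|>1$, where the harder pair is treated first. In the variable $t=1-1/x$ this region is $|t|<1$, ${\rm Re}\,t>\frac12$. The azimuthal integral of ${\rm Re}\,x$ over it is $4\phi$, with $2|t|\cos\phi=1$. An integration by parts gives

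$$
I_2=\frac1\pi\int_0^{\pi/3}\ln^2(2\cos\phi)\,d\phi=\frac{\pi^2}{108}.
$$

This agrees with [11,12], from which we take the companion integral $4I_1=-5\pi^2/54$.

### 4.2 Recombination of Two Gluons

Consider marginal gluons 1 and 2 with emission angles $\theta_1\ll\theta_2$. Then $\omega_1\gg\omega_2$. An angular algorithm decides on gluon 1 before it treats gluon 2, so $\kappa=0$.

In the Durham algorithm, gluon 2 may first be merged into gluon 1 and lift it above the cut. This effect is known for the two-jet rate [7]. If further jets are present they compete for gluon 2, which is the obstacle identified in [11].

We first find the recipient of gluon 2. Let it be unresolved and emitted by parton $i$. When the algorithm reaches its scale, the rest of the jet of $i$ consists of subjets at angles $\ll\theta_2$. All of them have energies $\gg\omega_2$. Gluon 2 therefore joins the subjet nearest in angle, which is the one displaced furthest towards it.

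The branching angles are strongly ordered. So this subjet is found by descending the tree and choosing, at each branching, the branch displaced towards gluon 2. In the DLA the azimuths of the branchings are independent and uniform. *Each branch is therefore chosen with probability $\frac12$, whatever its energy.*

The merger matters only if the descent ends on a marginal gluon 1. Let $\vec k_1$ and $\vec k_2$ be the transverse momenta and $\phi$ their relative azimuth. Gluon 1 is still present if $k_1>k_2$, and it is chosen if $\cos\phi>0$. Its transverse momentum then increases to $|\vec k_1+\vec k_2|$. One jet is gained if $k_1<Q_c<|\vec k_1+\vec k_2|$. In the variables $\ln k_1$, $\ln k_2$ and $\phi/2\pi$, this region has volume

$$
\int_0^1\frac{dx}x\int_{-\pi/2}^{\pi/2}\frac{d\phi}{2\pi}\,\ln|1+xe^{i\phi}|=\frac1\pi\sum_{n\ge0}\frac{(-1)^n}{(2n+1)^3}=\frac{\pi^2}{32}.
\tag{16}
$$

Next we count the gluons 1 along the path. A line $j$ emits them with density $4aC_j\,d\ell=\gamma_0r_j\,d\nu$ per unit $\ln k_1$. Let $h_iZ_i$ be the average of $u^n\int_{\rm path}r_j\,d\nu$ over DLA cascades and descents.

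In a step $d\nu$, parton $i$ emits a gluon jet with argument $t<\nu$ with probability $r_i\,d\nu\,dt$. The path enters this jet with probability $\frac12$. Hence

$$
\frac{d(h_iZ_i)}{d\nu}=r_iZ_i+r_iZ_i\int_0^\nu dt\,\Big\{\tfrac12\zeta(t)\,[h_g(t)+h_i(\nu)]-h_i(\nu)\Big\}.
$$

Using $\dot Z_i=r_iZ_i\int_0^\nu(\zeta-1)\,dt$ we obtain

$$
\dot h_i=r_i+\frac{r_i}2\int_0^\nu dt\,\zeta(t)\,[h_g(t)-h_i(\nu)],\qquad h_i(0)=0 .
\tag{17}
$$

Gluon 2 has density $4aC_i\,d\ell$ per unit $\ln k_2$, and the extra jet changes the weight by $u-1$. The contribution to $S_i$ is thus $\frac{\pi^2}{32}\,4aC_i\,(u-1)\,\gamma_0h_i$. This is the last term of (5) with $\kappa=\pi^2/8$.

Equation (17) can be solved for every $u$. Put $M=\int_0^\nu\zeta\,dt$. For $i=g$, differentiation gives $\ddot h_g=-\frac12M\dot h_g$ with $\dot h_g(0)=1$. By (3), $\int_0^\nu M\,dt=\ln(\zeta/u)+\nu^2/2$, so $\dot h_g=\xi$. The difference $y=h_g-h_q$ then satisfies

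$$
\dot y+\tfrac r2My=(1-r)\,\xi .
$$

The integrating factor is $\xi^{-r}$, and (7) follows. All entries of Table 2 are now accounted for.

## 5 Jet Rates and Moments, the Limits $u\to0$ and $u\to1$

### 5.1 The Constants

We first expand (2) to the required accuracy. By symmetry, $P_{g\to gg}$ may be replaced by $C_A(2/z-2+z\bar z)$. We keep the $\ln z$ dependence in the pole term $2C_i/z$. All other dependence on $\ln z$ and $\ln\bar z$ is expanded to first order. For $W_i=\ln Z_i$ this gives

$$
\begin{aligned}
W_q'={}&4C_F\!\int_0^\ell\! a\,(Z_g-1)\,d\ell'-3C_Fa\,(Z_g-1)
+aC_F\Big[\tfrac72Z_g'+\big(\tfrac52-\tfrac{2\pi^2}3\big)Z_gW_q'\Big]+S_q,\\
W_g'={}&4C_A\!\int_0^\ell\! a\,(Z_g-1)\,d\ell'-\tfrac{11}3C_Aa\,(Z_g-1)+\tfrac23n_fa\Big(\frac{Z_q^2}{Z_g}-1\Big)\\
&+a\Big[\big(\tfrac{67}9-\tfrac{2\pi^2}3\big)C_AZ_g'-\tfrac{13}9n_f\frac{Z_q^2}{Z_g}W_q'\Big]+S_g .
\end{aligned}
\tag{18}
$$

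The threshold region enters through the constant term of $2\sum\int dz\,P\,\ell_z\vartheta(\ell_z)$ at large $\ell$. It shifts the initial values to $W_i(0)=\ln u+a(u-1)e_i$, with

$$
e_q=C_F\big(3+3\ln2-\tfrac{\pi^2}3\big),\qquad
e_g=\big(\tfrac{137}{36}-\tfrac{\pi^2}3\big)C_A-\tfrac{29}{36}n_f+b\ln2 .
\tag{19}
$$

Now iterate (18) twice, with $a=a(L)$ and $a(\ell)=a+a^2b(L-\ell)+\dots$, and insert the result in (4):

$$
\ln\frac{Z}{u^2}=(u-1)\big[aX_1+a^2(X_2+uY_2)\big]+O(a^2L,\,a^3),
\tag{20}
$$

$$
\begin{aligned}
X_1&=C_F(4L^2-6L+c_H+c_W)+2e_q,\\
X_2&=C_F\big[\tfrac83bL^3+(4K_c-3b+4\kappa C_F)L^2\big],\\
Y_2&=C_F\big[\tfrac43C_AL^4-(4C_A+\tfrac43b)L^3+4\beta L^2\big],\\
\beta&=D_{gg}+D_{q\bar q}+d_q+e_g+\tfrac34b+\tfrac12(7+c_H)C_A+\big(\tfrac52-\tfrac{2\pi^2}3\big)C_F .
\end{aligned}
$$

We compare this with three published results.

1. The constant term of the first order Durham three-jet rate is $aC_F(\frac52+6\ln2-\frac{\pi^2}6)$ [20]. Equating it to the constant in $aX_1$ gives $c_H$.
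2. The $a^2L^2$ coefficient of $\ln R_2$ in the Cambridge algorithm is $-C_F(4K_c-3b)$, with $K_c$ the two-loop soft coefficient listed in (8) [8,21]. Since $\ln R_2=-aX_1-a^2X_2$, this identifies our $K_c$.
3. The $a^2L^2$ coefficient of the mean Lund multiplicity, from Eq. (2.5) and Table 1 of [12], is

$$
4C_F\Big[\big(\tfrac{50}9-\tfrac{7\pi^2}{54}\big)C_A-\tfrac{23}{36}n_f+b\ln2+\big(\tfrac52-\tfrac{41\pi^2}{54}\big)C_F\Big].
$$

The last expression must equal the $L^2$ coefficient of $X_2+Y_2$. The $C_F^2$ parts agree. The $C_FC_A$ and $C_Fn_f$ parts give $D_{gg}$ and $D_{q\bar q}$ as in (8). This completes the derivation of the main result.

### 5.2 Jet Rates

The coefficient of $u^n$ on the right of (18) involves $Z_i/u$ only through order $u^{n-1}$. All rates therefore follow by successive integrations.

At $u=0$ we have $h_i=r_i\nu$. The two-jet rate and the one-jet probability $\Delta(\ell)$ of a gluon are

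$$
\begin{aligned}
\ln R_2&=-2C_F\int_0^Ld\ell\,a(\ell)\,[4(L-\ell)-3]-a\big[2e_q+C_F(c_H+c_W)+r(K_c+\kappa C_F)\nu^2\big],\\
\ln\Delta(\ell)&=-\int_0^\ell d\ell'\,a(\ell')\,[4C_A(\ell-\ell')-b]-a\big[e_g+\tfrac12(K_c+\kappa C_A)\gamma_0^2\ell^2\big].
\end{aligned}
\tag{21}
$$

The $\kappa$ term in $\ln R_2$ equals $-\frac{\pi^2}{32}R'^2$ with $R'=4aC_FL$. This is the leading term of the Durham multiple emission function of [7], which we did not use as input.

By (17), the coefficient of $u$ in $\dot h_q$ is $\frac r2\int_0^\nu e^{-t^2/2}(t-r\nu)\,dt$. The next order of (18) then gives the three-jet rate to all orders in $\alpha_s$:

$$
\frac{R_3}{R_2}=2C_F\int_0^Ld\ell\,a(\ell)\,[4(L-\ell)-3]\,\Delta(\ell)+a\,V(\nu),
\tag{22}
$$

$$
\begin{aligned}
V={}&2e_q+C_F\big(c_W+c_He^{-\nu^2/2}\big)-C_F\big[7+\big(5-\tfrac{4\pi^2}3\big)r\big]\big(1-e^{-\nu^2/2}\big)\\
&+2r\,(K_c-D_{gg}-D_{q\bar q}-d_q)\int_0^\nu dt\,(\nu-t)\,e^{-t^2/2}\\
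&+\kappa\,rC_F\Big\{\nu^2-\tfrac16\int_0^\nu dt\,e^{-t^2/2}(\nu-t)^2\big[3(1-r)t-r(\nu-t)\big]\Big\}.
\end{aligned}
$$

The lowest order four-jet rate is $R_4=a^2(\frac12X_1^2+Y_2)$. For the Durham algorithm its NNDL term is

$$
a^2C_F\Big[\big(\tfrac{19}2+6\ln2-\pi^2\big)C_F+\tfrac{55}{12}C_A-\tfrac7{12}n_f+b\ln2\Big]\ln^2y_{cut}.
\tag{23}
$$

The Cambridge rate is larger by $\frac{\pi^2}{27}a^2C_F(2C_F+C_A)\ln^2y_{cut}$. A positive difference which grows towards small $y_{cut}$ was seen in the fixed order calculation of [10].

### 5.3 Moments

Let $Z_i^0$ solve (2) with $S_i=0$, and write $Z_i=Z_i^0(1+a\delta_i)$. To our accuracy we may linearize about the DLA solution:

$$
\ddot\delta_g-\zeta\delta_g=\dot\sigma_g,\qquad\delta_g(0)=\dot\delta_g(0)=0,\qquad
\delta_q=r\Big[\delta_g+\int_0^\nu(\sigma_q-\sigma_g)\,dt\Big].
\tag{24}
$$

Differentiating (3) gives the homogeneous solutions $\psi_1=u\,\partial_u\ln\zeta$ and $\psi_2=\partial_\nu\ln\zeta/(u-1)$. Their Wronskian is one, so

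$$
\delta_g(\nu)=\int_0^\nu dt\,\big[\psi_2(\nu)\psi_1(t)-\psi_1(\nu)\psi_2(t)\big]\,\dot\sigma_g(t).
\tag{25}
$$

The expansion of (24) and (25) in $u-1$ gives the correction to every factorial moment.

For the mean we need $\zeta=1+(u-1)\cosh\nu+\dots$ and $\xi=e^{-\nu^2/4}$. The kernel of (25) becomes $\sinh(\nu-t)$. With $N_q^0=\partial_uZ_q^0|_{u=1}$ we find

$$
\begin{aligned}
\langle n\rangle={}&2N_q^0(L)+aC_F(c_H\cosh\nu+c_W)
+ar\,\big[K_c+D_{gg}+(2r-1)D_{q\bar q}\big]\,\nu\sinh\nu\\
&+2ar\big[2(1-r)D_{q\bar q}+d_g\big](\cosh\nu-1)+ar\,(d_q-d_g)\,\nu^2+2a\kappa C_F\,J(\nu),
\end{aligned}
\tag{26}
$$

$$
J(\nu)=\int_0^\nu dt\,\Big[\sinh(\nu-t)\,e^{-t^2/4}-\sqrt{\pi(1-r)}\;e^{-rt^2/4}\,{\rm erf}\big(\tfrac t2\sqrt{1-r}\big)\Big].
\tag{27}
$$

The expansion of $J$ begins with $\frac r2\nu^2+\frac1{48}(2+r-2r^2)\nu^4$.

With the Lund constants, and $N_q^0$ obtained from (18) through order $\epsilon^2$, Eq. (26) reproduces the complete all-order formula of [11,12]. This is a check, since only its terms through $\alpha_s^2$ were used as input.

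The Durham mean follows by adding to the Cambridge result of [11] the difference

$$
\langle n\rangle_{\rm Dur}-\langle n\rangle_{\rm Cam}=\pi\alpha_sC_F\left[\frac{J(\nu)}8-\frac{\cosh\nu-1}9+\frac{1-r}{27}\,\nu^2\right].
\tag{28}
$$

## 6 Normalization, the Limit $\nu\to\infty$

Duality assumes that the treatment of the last stage of the cascade changes only an overall factor $K$ [1,6]. For a change of jet algorithm this can now be derived. We take $\nu\to\infty$ in the coefficient of each power of $\epsilon$.

Put $v=u-1$. By (3), the coefficient $\zeta_p$ of $v^p$ in $\zeta$ grows as $e^{p\nu}$. The part of $\dot\sigma_g$ which depends on the algorithm is $v\,(d_g\zeta+\kappa C_A\xi)$. Its coefficient of $v^p$ is only $O(e^{(p-1)\nu})$. The corresponding part of $\delta_g$ has coefficients $\delta^{(p)}$ which obey

$$
\ddot\delta^{(p)}-\delta^{(p)}=\sum_{j=1}^{p-1}\zeta_j\,\delta^{(p-j)}+O(e^{(p-1)\nu}).
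$$

For $p\ge2$, neither the source nor the initial values affect the leading term $e^{p\nu}$. All leading terms are thus determined by that of $\delta^{(1)}$. The function $v\,\partial_v\ln\zeta$ obeys the same recursion without source, so the leading terms of the two functions are proportional. At $p=1$ the factor is found to be $d_g+\kappa C_A\int_0^\infty e^{-t-t^2/4}dt$.

The additional algorithm dependent terms in $\delta_q$, and the $c_W$ term, grow more slowly. The net effect is therefore a rescaling $v\to Kv$. Relative to the sharp cut-off $d_i=\kappa=0$, the factorial moment of order $p$ is multiplied by $K^p$, where

$$
K=1+a\big[d_g+\kappa\,C_A\,e\sqrt\pi\;{\rm erfc}(1)\big],\qquad e\sqrt\pi\;{\rm erfc}(1)\simeq0.758 .
\tag{29}
$$

For $C_A=3$ this gives

$$
K_{\rm Dur}\simeq1-0.34\,\alpha_s,\qquad K_{\rm Cam}=K_{\rm Lund}\simeq1-0.26\,\alpha_s .
\tag{30}
$$

In this limit the normalized moments are the same for all three algorithms through order $\alpha_s$.

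## 7 Conclusions and Physical Picture

Equations (2)–(8) extend the master equation by one logarithmic order, for the whole jet multiplicity distribution. All three questions of the introduction have positive answers. Angular ordering accounts for energy ordered gluons through NNDL accuracy at any $N_c$. The dependence on the algorithm is contained in the constants of Table 1 and the explicit function (7). At large multiplicity it reduces to the factor (29).

In physical terms, the cascade far above the resolution scale remains a branching process, with one added vertex that emits two soft partons at once. The algorithm acts only in a thin layer around $k_T=Q_c$. There a gluon can be lost to a neighbouring jet. In the Durham algorithm two unresolved gluons can also combine into a new jet. Resolved branchings screen this second effect, because each one diverts the softer gluon with probability $\frac12$. The screening produces the Gaussian factors in (27). At large $\nu$ the gain nearly cancels the greater loss of the Durham algorithm, which is why the two factors in (30) are close.

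The results require $\alpha_s(Q_c)\ll1$. They do not describe hadronization or justify a continuation to $Q_c\sim\Lambda$. They do show that the normalization depends on the cut-off prescription already at order $\alpha_s$, so the fitted value $K=1$ of [1,5] refers to the prescription used there.

Our checks are analytical, and we have made no comparison with data or numerical programs. Equation (23) and the $\alpha_s^3$ terms of (22) and (28) can be tested directly against existing fixed order calculations.
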